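# Pseudo-potential for dipole interactions at finite momentum and across shape resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Yi–You pseudo-potential for aligned dipoles by three orders in the collision momentum $k$. For a short-range core of arbitrary strength with dipole and van der Waals tails, the K matrix is derived in all partial waves, with an error $O(k^{4-\epsilon})$ uniform in the scattering directions. Besides the scattering length, only two short-range constants enter for bosons, and two for fermions. The leading correction depends on the dipole length alone and is summed to an elementary function of the angles. It gives exact linear corrections to the cross sections and accounts for published multichannel coefficients. A second formula holds uniformly through s-wave shape resonances.

## I. INTRODUCTION

Condensates of magnetic atoms [1] and of polar molecules [2] have made the dipole interaction a central subject in the study of quantum gases. Their theory rests on the pseudo-potential of Yi and You [3], a contact term plus the bare dipole interaction. Its Born amplitude is

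$$K^{(0)}=-a-2d\,P_2(\hat q_z),\qquad \vec q=\vec k-\vec k', \tag{1}$$

where $a$ is the field-dependent scattering length and $d=a_{dd}$ is the dipole length. Yi and You justified it by comparison with multichannel calculations [4], for $k\to0$ and away from shape resonances. The standard dipolar cross sections follow from the same amplitude [5].

Less is known beyond this limit. More general pseudo-potentials take the scattering matrix as input [6], and approximate short-range corrections exist for weak dipoles [7]. Wang and Greene [8] fitted numerical phase shifts to a power series in $k$ and found universal second coefficients. Ołdziejewski and Jachymski [9] found numerically that Eq. (1) has sizable energy-dependent corrections for dysprosium and fails near resonances. Crubellier *et al.* [10] showed how to define a p-wave scattering volume in the presence of the dipole tail.

Related analytic work comes from other fields. An electron and a quadrupolar molecule also interact through $P_2/r^3$. Modified effective range theory gives formal expansions of the lowest matrix elements for that problem [11], and we claim no priority for individual low-order coefficients in those channels. Cavagnero and Gao [12] treated isotropic inverse-power potentials with Bessel functions of shifted order. Kaplan [13] turned the Born series of the $1/r^3$ nuclear tensor force into an algebraic recursion, which we adopt below. That force couples at most two partial waves, and its second Born amplitude is known in closed form [14]. Sussman [15] proved that complete low-energy resolvent expansions exist for short-range potentials.

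In this paper we obtain the dipole K matrix explicitly through order $k^3$, with a proved error bound for the sum over all partial waves. To our knowledge this result is new, as are the closed angular form of its leading correction, the resulting cross sections, and the uniform resonance formula. Section II states the results. Section III works out coefficients and compares them with published numerical values. Section IV gives the proof by a variational method, and we then conclude. One integral is evaluated in the Appendix.

## II. FORMULATION

The relative motion of two particles of mass $M$ obeys $(-\nabla^2+U)\psi=k^2\psi$, with $U=MV/\hbar^2$. We assume that $U$ is real, bounded, even and axially symmetric, and that at large $r$

$$U=D+U_6+O(r^{-7}),\qquad D=-\frac{6d\,P_2(\cos\theta)}{r^3},\qquad U_6=-\frac{\beta^4}{r^6}. \tag{2}$$

No part of $U$ needs to be weak, and any number of bound states is allowed. Lengths are measured in an arbitrary fixed unit, and $\Lambda=\ln(1/k)$.

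The two parities decouple. We label them by the lowest partial wave, $l_0=0$ for bosons and $l_0=1$ for fermions. The incident wave is $e=\cos\vec k\cdot\vec r$ or $\sin\vec k\cdot\vec r$, respectively. A prime on a wave denotes the replacement $\vec k\to\vec k'$, with $k'=k$. The K matrix is defined by

$$\psi=e-gU\psi,\qquad K(\hat k',\hat k)=-\frac1{4\pi}\int e'U\psi . \tag{3}$$

Here $g$ is convolution with $\cos(kr)/4\pi r$, the integral is a limit over large balls, and $\hat k'\ne\pm\hat k$.

The outgoing Green function differs from $g$ by $i\sin(kr)/4\pi r$, which is $ik/4\pi$ times the angular average of plane waves. The scattering amplitude therefore satisfies

$$f=K+ikKf, \tag{4}$$

where a product of kernels includes an average over the intermediate direction. We write $K=4\pi\sum K^m_{l'l}Y_{l'm}(\hat k')Y^*_{lm}(\hat k)$.

A parity is called *nonresonant* if it contains no nonzero zero-energy solution that is $O(1/r)$. In the nonresonant even case, $a$ is defined by the zero-energy solution $1+(dP_2-a)/r+o(1/r)$.

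**Main result.** *In each nonresonant parity, for every $\epsilon>0$ and uniformly in the directions,*

$$K=K^{(0)}+kK^{(1)}+k^2\big[K^{(2)}+C\big]+k^3K^{(3)}+\frac{\pi\beta^4q^3}{48}+O(k^{4-\epsilon}). \tag{5}$$

*All terms are projected on that parity. The kernels $K^{(j)}$, given below, involve the potential only through $a$ and $d$. The remaining dependence on the core is*

$$C_{\rm even}=c_0+c_2\big[P_2(\hat k_z)+P_2(\hat k'_z)\big],\qquad C_{\rm odd}=c_\parallel\,\hat k_z\hat k_z'+c_\perp\,\hat k_\perp\!\cdot\hat k'_\perp , \tag{6}$$

*with constants independent of $k$.*

The first correction does not involve $a$. Let $\Theta$ be the scattering angle, and put

$$s=\sin\frac\Theta2,\qquad c=\cos\frac\Theta2,\qquad \tau=\frac{1-s}{1+s},\qquad x=\hat q_z .$$

Let $\hat n$ be the direction of $\vec k+\vec k'$, and let $\alpha$ be the azimuth of $\hat z$ about $\hat q$, measured from $\hat n$. The sum over both parities is

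$$K^{(1)}=-\frac{9\pi}{64}\,d^2s^2\Big[3+2x^2+3x^4-4\tau(1-x^4)\cos2\alpha+\tau^2(1-x^2)^2\cos4\alpha\Big]. \tag{7}$$

In partial waves, every $K^{(j)}$ is a finite sum. The symmetric matrix $p_{nl}=\langle Y_{nm}|P_2|Y_{lm}\rangle$ vanishes unless $n=l$ or $l\pm2$, and

$$p_{ll}=\frac{l(l+1)-3m^2}{(2l-1)(2l+3)},\qquad p_{l+2,l}=\frac{3}{2(2l+3)}\sqrt{\frac{[(l+1)^2-m^2][(l+2)^2-m^2]}{(2l+1)(2l+5)}} .$$

Following Ref. [13], define a linear map on spherical Bessel functions of $\rho=kr$ by

$$\mathcal G\,(j_\nu Y_{lm})=\frac{6d}{2\nu+1}\sum_n p_{nl}Y_{nm}\sum_{\mu=\nu\pm1}\frac{j_\mu-\cos[\pi(\mu-n)/2]\,j_n}{(n-\mu)(n+\mu+1)} . \tag{8}$$

Terms with $p_{nl}=0$ are omitted, and $\mu=n$ is understood as a limit. With $j_{-1}=\cos\rho/\rho$, set

$$w_0^{lm}=j_lY_{lm},\qquad w_1^{lm}=\mathcal Gw_0^{lm}-a\,\delta_{l0}\,j_{-1}Y_{00},\qquad w_2^{lm}=\mathcal Gw_1^{lm}. \tag{9}$$

Define the bilinear bracket $[j_\nu Y_{n'm},j_\mu Y_{nm}]=6d\,p_{n'n}J(\nu,\mu)$, where

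$$J(\nu,\mu)=\frac{2\cos[\pi(\mu-\nu)/2]}{[1-(\mu-\nu)^2](\mu+\nu)(\mu+\nu+2)} . \tag{10}$$

For $\mu+\nu>0$ this is the Weber–Schafheitlin integral $\int_0^\infty j_\nu j_\mu\,d\rho/\rho$ [16]. Removable singularities are again taken as limits. The only poles that occur are replaced by

$$J(0,0)=\Lambda,\qquad J(\pm1,\mp1)=\Lambda/3,\qquad J(-1,-1)=-\Lambda. \tag{11}$$

Then

$$K^{(1)}_{l'l}=i^{l-l'}[w_0^{l'm},w_1^{lm}],\quad K^{(2)}_{l'l}=i^{l-l'}[w_1^{l'm},w_1^{lm}],\quad K^{(3)}_{l'l}=i^{l-l'}[w_2^{l'm},w_1^{lm}]. \tag{12}$$

The two constants in each parity cannot be dispensed with, and the error cannot be made $o(k^4)$. Already for a weak potential of finite range, $C$ measures the two independent second moments of $U$, and the fourth moments enter at order $k^4$.

The construction of Yi and You now extends to finite $k$. We require the first Born amplitude of a Hermitian $V_{\rm eff}$ to equal $K$, and Eq. (4) supplies the imaginary parts. Through order $k$, Eq. (A3) gives

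$$\langle\vec k'|V_{\rm eff}|\vec k\rangle=\frac{4\pi\hbar^2}{M}\left[a+2dP_2(\hat q_z)+\frac{9d^2q^3}{32}\int_0^{2\pi}\!\frac{(\hat q_z^2+\hat\omega_z^2)^2\,d\varphi}{q^2+[(\vec k+\vec k')\cdot\hat\omega]^2}\right], \tag{13}$$

where $\hat\omega=\hat n\cos\varphi+\hat q\times\hat n\,\sin\varphi$. The new term is nonnegative and contains no new parameter. It depends on $\alpha$ at fixed $k$ and $\vec q$, so it is not the Born amplitude of any local potential, even an energy-dependent one.

We next consider resonances. Let $(1+r)^3U$ depend continuously, in the supremum norm, on a field $\mathcal E$, with Eq. (2) holding uniformly. Suppose that at $\mathcal E_0$ the even $O(1/r)$ zero-energy solutions are the multiples of one function $\phi_{\rm res}\simeq1/r$.

**Resonance formula.** *In the even parity, uniformly in the directions and in $\mathcal E$ near $\mathcal E_0$,*

$$f=f_d-\frac{\Gamma(\hat k')\Gamma(\hat k)}{1/a+ik-\frac12r_ek^2+O(k^3\Lambda)}, \tag{14}$$

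*where $r_e$ is bounded and, with $B=-2dP_2(\hat q_z)$,*

$$\Gamma=1-\tfrac i2kd\,P_2(\hat k_z)+O(k^2\Lambda),\qquad f_d=B+k\big(K^{(1)}+iBB\big)+O(k^2\Lambda).$$

No restriction is placed on $ka$.

## III. EXPLICIT RESULTS

### A. Comparison with multichannel calculations

For the s wave, $w_1^{00}=Y_{00}[-aj_{-1}+dP_2(j_{-1}+\frac32j_1)]$. Equation (12) gives the following lowest elements, where "const" includes the contribution of $C$:

$$\begin{aligned}
K^0_{00}&=-a-\tfrac{3\pi}{10}d^2k+\big(\tfrac65ad^2\Lambda+{\rm const}\big)k^2\\
&\quad+\pi\big(\tfrac3{10}a^2d^2-\tfrac3{175}ad^3-\tfrac{7851}{857500}d^4+\tfrac1{15}\beta^4\big)k^3+O(k^{4-\epsilon}),\\
\sqrt5\,K^0_{20}&=-\tfrac12d-\tfrac{3\pi}{35}d^2k+\big(\tfrac6{35}d^2(a+d)\Lambda+{\rm const}\big)k^2+O(k^3),\\
K^0_{11}&=\tfrac35d+\tfrac{9\pi}{50}d^2k+\big(\tfrac{18}{35}d^3\Lambda+{\rm const}\big)k^2+O(k^3),\\
K^{\pm1}_{11}&=-\tfrac3{10}d+\tfrac{3\pi}{50}d^2k+\big(-\tfrac3{35}d^3\Lambda+{\rm const}\big)k^2+O(k^3).
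\end{aligned} \tag{15}$$

The $\beta^4$ term is the known van der Waals result [17]. The short-range constants can be read from these four elements, after which all others are predicted through $k^3$.

On the diagonal, $J(l,l\pm1)=\pi/[2(2l\pm1)(2l+2\pm1)]$ leads to

$$K^{(1)}_{ll}=\frac{3\pi d^2}{(2l-1)(2l+1)(2l+3)}\left[\frac{9p_{ll}^2}{l(l+1)}+\frac{(4l+3)p_{l+2,l}^2}{(l+1)(l+2)}-\frac{(4l+1)p_{l-2,l}^2}{l(l-1)}\right], \tag{16}$$

with absent couplings omitted. Wang and Greene [8] fit ${\rm Re}\,\delta_l=-a_lk-b_lk^2-V_lk^3$, where $S_{ll}=e^{2i\delta_l}$. Equation (4) gives ${\rm Re}\,\delta_l=kK_{ll}+O(k^3)$, so $b_l=-K^{(1)}_{ll}$.

TABLE I. The coefficient $b_l$ in units of $(3d/2)^2$.

| $(l,m)$ | Eq. (16) | Numerical fit of Ref. [8] |
|---|---|---|
| (1,0) | $-2\pi/25=-0.251$ | $-0.260$ |
| (1,1) | $-2\pi/75=-0.0838$ | $-0.0832$ |
| (2,0) | $2\pi/245=0.0256$ | $0.0256$ |
| (2,1) | $-4\pi/2205=-0.00570$ | $-0.00570$ |
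| (3,0) | $38\pi/51975=0.00230$ | $0.00230$ |
| (3,1) | $\pi/2475=0.00127$ | $0.00127$ |

For $l\ge2$ every published digit is reproduced. For $l=1$ the fitting form lacks the logarithm in Eq. (15), which is a plausible cause of the small differences. Equation (15) also shows that $b_0=3\pi d^2/10$ for every nonresonant core, although the fits of Ref. [8] showed nonuniversal features in this coefficient.

Near a resonance, Eq. (14) gives $\sqrt5f^0_{20}=-d/[2(1+ika)]+O(k\Lambda)$. This accounts for the vanishing of the s–d amplitude at resonance reported in Ref. [9].

### B. Cross sections

For identical particles, the elastic cross section averaged over incident directions is

$$\sigma=8\pi\,{\rm Tr}\,ff^\dagger=8\pi\,{\rm Tr}\,K^2+O(k^2),$$

with the trace taken over one parity. Reversing $\vec k'$ exchanges $\hat q$ and $\hat n$. We therefore need the averages of $K^{(1)}$ against $1$, $P_2(\hat q_z)$ and $P_2(\hat n_z)$.

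Put $\hat t=\hat q\times\hat\omega$. By Eq. (A3), $K^{(1)}$ is $-\frac{9\pi}8d^2s^2$ times a mean of $(1-\hat t_z^2)^2$ over $\varphi$. In this mean, $(\hat n\cdot\hat t)^2=\sin^2\varphi$ has the value $1/(1+s)$.

The average of $(1-\hat t_z^2)^2$ over $\hat z$ is $8/15$. With an extra factor $P_2(\hat u_z)$, for any unit vector $\hat u$, it is $-\frac{16}{105}P_2(\hat u\cdot\hat t)$. Integration with the measure $2s\,ds$ then yields

$$\langle K^{(1)}\rangle=-\tfrac{3\pi}{10}d^2,\quad\langle P_2(\hat q_z)K^{(1)}\rangle=-\tfrac{3\pi}{70}d^2,\quad\langle P_2(\hat n_z)K^{(1)}\rangle=\tfrac{9\pi}{70}(3-4\ln2)d^2 .$$

Hence, away from resonances,

$$\begin{aligned}
\sigma_B&=8\pi\Big[a^2+\frac{d^2}5+\frac{3\pi}5ad^2k+\frac{12\pi}{35}(3\ln2-2)d^3k\Big]+O(k^2\Lambda),\\
\sigma_F&=\frac{24\pi}5d^2\Big[1+\frac{2\pi}7(5-6\ln2)\,kd\Big]+O(k^2\Lambda).
\end{aligned} \tag{17}$$

The values at $k=0$ are those of Ref. [5]. The linear terms need no additional parameter and are sensitive to the signs of $a$ and $d$.

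## IV. VARIATIONAL ANALYSIS

We now prove Eqs. (5), (6), (12) and (14). We join a long-range wave to the exact zero-energy solution and insert the result in the Kohn–Kato identity [18]. Fix a parity and $0<\epsilon<1/2$, take $k$ small, and write $L=-\nabla^2-k^2$. All estimates are uniform in the directions.

### A. Long-range waves

Call a wave $u(\rho)Y_{nm}$ *standing* if $u={\rm const}\cdot\cos(\rho-n\pi/2)/\rho+o(1/\rho)$ at infinity. Each term of Eq. (8) is standing. By the partial wave form of $g$, so is each partial wave of $gS$ when $S=O(r^{-3})$.

A standing solution of the free equation that is less singular than $1/r$ at the origin must vanish, because it is a multiple of $j_n$. We use this uniqueness twice.

Bessel's equation and recurrence read

$$(-\nabla_\rho^2-1)\,j_\mu Y_{nm}=\frac{(n-\mu)(n+\mu+1)}{\rho^2}\,j_\mu Y_{nm},\qquad\frac{j_\nu}\rho=\frac{j_{\nu-1}+j_{\nu+1}}{2\nu+1}.$$

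They give $(-\nabla_\rho^2-1)\mathcal Gu=-D(\vec\rho)\,u$ for $\rho>0$. Summing over the chosen parity, define

$$w_j(\vec r)=4\pi k^j\sum_{lm}i^{l-l_0}\,w_j^{lm}(k\vec r)\,Y^*_{lm}(\hat k).$$

These series converge locally, with their derivatives, because $j_\mu$ decreases factorially in $\mu$. We have $w_0=e$ and

$$Lw_1=-Dw_0-4\pi a\,e(0)\,\delta(\vec r),\qquad Lw_2=-Dw_1\quad(r>0). \tag{18}$$

The first equation holds for distributions, with the angular integration done first at the origin. Uniqueness gives $w_1=gLw_1$. Bounding $|g|$ by $1/4\pi r$ then shows that $w_1=O[r^{-1}\ln(2+kr)]$ for $kr\ge1$.

Let $\phi_j$ be the leading term of $w_j$ as $kr\to0$. It is homogeneous of degree $l_0$ in $\vec k$ and of degree $l_0-j$ in $\vec r$. For $r>0$ we have $\nabla^2\phi_{j}=D\phi_{j-1}$ $(j=1,2)$. For bosons, $\phi_0=1$ and $\phi_1=(dP_2-a)/r$.

Only $j_{l\pm1}$ occur in $w_1^{lm}$, and $k^lY_{lm}(\hat k)$ is a polynomial. Thus $w_0$ and $w_1$ are power series in the components of $\vec k$ containing only the degrees $l_0,l_0+2,\dots$. The series for $w_2$ contains the powers $r^{l_0-2},r^{l_0},\dots$, and all but the first may carry a factor $\ln kr$.

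### B. Zero-energy solution

Let $X$ be the continuous functions of the chosen parity with finite norm $\|u\|=\sup(1+r)^\epsilon|u|$. Write $g_0$ for $g$ at $k=0$.

The operator $g_0U$ maps $X$ boundedly to functions that are $O(1/r)$ and have bounded gradient, so it is compact. By nonresonance and the Fredholm alternative, $1+g_0U$ is invertible. Since $|g-g_0|\le (k/r)^{1/2}$, we have $\|(g-g_0)U\|=O(k^{1/2})$. Hence $(1+gU)^{-1}$ is uniformly bounded for small $k$.

Put $G=(1+gU)^{-1}g$. It is symmetric on sources that decay as $r^{-3}$. Indeed, if $u_i=GS_i$, then $u_i=g(S_i-Uu_i)$, and the symmetry of $g$ gives $\int S_1u_2=\int S_2u_1$. In particular $K$ is symmetric.

We claim that there is a zero-energy solution, homogeneous of degree $l_0$ in $\vec k$, with

$$\phi=\phi_0+\phi_1+\phi_2+\xi,\qquad|\xi|+r|\nabla\xi|=O\big[(kr)^{l_0}r^{-3+\epsilon}\big]\quad(r\ge1). \tag{19}$$

To see this, drop the factor $k^{l_0}$ and cut off $\phi_0+\phi_1+\phi_2$ near the origin. Applying $-\nabla^2+U$ leaves a source that is $O(r^{l_0-5})$. We cancel it with a correction $u\in X$. Then $u=g_0T$, where $T=O(r^{l_0-5})-Uu$. This gives $u=O(1/r)$, and so $T=O(r^{-4})$.

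For fermions, $\int T=0$ by parity. For bosons, a first run of the construction with any trial value of $a$ produces the unique solution tending to 1, and thereby defines $a$. A second run with this value has $\int T=0$.

In both cases the multipole expansion gives $u=O(r^{-2+\epsilon})$, which is Eq. (19) for fermions. For bosons we now have $T=O(r^{-5+\epsilon})$, with vanishing monopole and dipole moments, so $u=O(r^{-3+\epsilon})$. The same expansion of $\nabla g_0$ bounds the gradient.

### C. The trial function

Let $\chi(kr)$ be smooth, equal to 1 for $kr\le1$ and to 0 for $kr\ge2$. Define

$$Z=\chi\,(\phi-\phi_0-\phi_1),\qquad\psi_t=w_0+w_1+Z,\qquad R=(L+U)\psi_t .$$

We also need the scale-invariant parts $Z_2=\chi\phi_2$ and $R_2=LZ_2+Dw_1$, the latter defined for $r>0$.

The singularities of $w_1$ and $\phi_1$ cancel, so $\psi_t$ is bounded. For $kr\le1$, Eq. (18) gives

$$\begin{aligned}R&=-k^2Z+(U-D)(w_0-\phi_0)+U(w_1-\phi_1),\\ R_2&=-k^2\phi_2+D(w_1-\phi_1).\end{aligned} \tag{20}$$

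For $kr\ge2$ we have $R=(U-D)w_0+Uw_1$ and $R_2=Dw_1$. In between, $R_2=O(k^4)$ and

$$R-R_2=L(\chi\xi)+DZ+(U-D)\psi_t=O(k^{5-\epsilon}).$$

With $h=k^2(1+kr)^{-3/2}$, it follows that for all $r$

$$|R|\lesssim\frac{h}{r(1+r)},\qquad|R_2|\lesssim\frac h{r^2},\qquad|R-R_2|\lesssim\frac{h}{r^2(1+r)^{1-\epsilon}} . \tag{21}$$

Since $Z$ has compact support, $Z=gLZ$. Thus $\psi_t=e+g(R-U\psi_t)$, which means $\psi=\psi_t-GR$. Using $GUe'=e'-\psi'$ and the symmetry of $G$, we find

$$-4\pi K=-\int e'L\psi_t+\int\psi'R .$$

The function $Z$ does not contribute to the first integral, because $Le'=0$. The Fourier transform of $D$ is $8\pi dP_2(\hat q_z)$, so by Eq. (18) the first term equals $-4\pi K^{(0)}$. We arrive at the exact identity

$$-4\pi\big(K-K^{(0)}\big)=\int\psi_t'R-\int R\,GR' . \tag{22}$$

Equation (21) gives $\|gR\|\lesssim k^{2-\epsilon}$ and $|gR|+|gR_2|\lesssim k^2(kr)^{-\epsilon}$. In $G=g-gU(1+gU)^{-1}g$, the second term therefore contributes $O(k^{4-2\epsilon})$ to Eq. (22). In the first term, replacing $R$ by $R_2$ costs at most a constant times

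$$k^{4-\epsilon}\int_0^\infty r^{-\epsilon}(1+r)^{\epsilon-1}(1+kr)^{-3/2}\,dr=O(k^{4-\epsilon}\Lambda).$$

Consequently

$$\int R\,GR'=\int R_2\,gR_2'+O(k^{4-2\epsilon}), \tag{23}$$

and the integral on the right is exactly proportional to $k^3$. Since $\int|R|=O(k)$, we also learn that $K-K^{(0)}=O(k)$.

### D. Evaluation of the functional

We write $\doteq$ for equality up to a constant, a quadratic form in $(\vec k,\vec k')$, and an error $O(k^{4-2\epsilon})$.

By Eq. (20), $\psi_t'R$ is a power series of even total degree in $(\vec k,\vec k')$ for $r<1$, with integrable coefficients. Thus $\int_{r<1}\psi_t'R\doteq0$.

For $r>1$ we insert $R=LZ+D(w_1+Z)+(U-D)\psi_t$ and move $L$ from $Z$ onto $w_0'+w_1'$. The surface term at $r=1$ is again an even power series. We obtain

$$\int\psi_t'R\doteq\int_{r>1}\big[Dw_0'w_1+Dw_1'w_1+E\big], \tag{24}$$

where

$$E=Z'R+Dw_1'Z+(U-D)(w_0'+w_1')\psi_t .$$

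The scale-invariant part of $E$ is

$$E_*=Z_2'R_2+Dw_1'Z_2+U_6w_0'w_0 .$$

For $1\le r\le1/k$, every wave factor above is a series in $\vec k$ with degrees $n=l_0,l_0+2,\dots$. Its $n$th term, and its remainder from that term on, are $O[(kr)^nr^{-\kappa}]$, with the following exponents.

| factor | $w_0$ | $w_1$ | $Z,\ Z_2$ | $R,\ R_2$ | $Z-Z_2$ | $R-R_2$ |
|---|---|---|---|---|---|---|
| $\kappa$ | 0 | 1 | 2 | 4 | $3-\epsilon$ | $5-\epsilon$ |

Each integrand therefore has the form

$$F_0+F_2+O\big[(kr)^4r^{-\kappa}\big], \tag{25}$$

where $F_n$ is a homogeneous polynomial of degree $n$ in $(\vec k,\vec k')$ with coefficients $O(r^{n-\kappa})$. There are three cases.

(i) For $E-E_*$ we have $\kappa=7-\epsilon$, and $E-E_*=O(r^{-7+\epsilon})$ for $kr\ge1$. Both $F_0$ and $F_2$ are integrable at infinity. Their tails beyond $r=1/k$ and the remainder in Eq. (25) each contribute $O(k^{4-\epsilon})$. Hence $\int_{r>1}(E-E_*)\doteq0$.

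(ii) For $Dw_0'w_1$ and $E_*$ we have $\kappa=4$ and $6$. Their series hold down to $r=0$ and contain only even powers of $r$. Let FP denote the finite part, obtained by removing $r<\eta$ and dropping the terms $\eta^{-j}$ and $\eta^{-j}\ln\eta$ with $j\ge1$ as $\eta\to0$. Termwise integration over $r<1$ shows that $\int_{r>1}\doteq{\rm FP}\int$ for these two integrands. Their finite parts scale as $k$ and $k^3$.

(iii) For $Dw_1'w_1$ we have $\kappa=5$, so $F_2\propto r^{-3}$. The integral is ${\rm const}+k^2(A_1\Lambda+A_2)+O(k^4)$, where $A_1$ and $A_2$ are continuous functions of the directions. In partial waves it involves $\int_k^\infty j_\nu j_\mu\,d\rho/\rho$. This tends to $J(\nu,\mu)$ unless $\nu+\mu\le0$. In those cases it equals Eq. (11) up to a constant and $O(k^2)$, plus $1/2k^2$ when $\nu=\mu=-1$. The extra terms affect only $(l',l)=(0,0),(0,2),(2,0),(1,1)$, and are $\doteq0$.

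It remains to combine $E_*$ with Eq. (23). The function $Z_2-gR_2$ solves the same equation as $w_2$ and is standing in each partial wave. At the origin the two differ by $O(|\ln r|)$. By uniqueness, $w_2=Z_2-gR_2$. Therefore

$${\rm FP}\!\int\big(Z_2'R_2+Dw_1'Z_2\big)-\int R_2\,gR_2'={\rm FP}\!\int\big(Dw_2'w_1+w_2'LZ_2-Z_2Lw_2'\big).$$

The last two terms form a surface integral at $r=\eta$. It contains only odd powers of $\eta$, possibly multiplied by $\ln\eta$, so its finite part is zero. The cutoff $\chi$ has now dropped out, and

$$-4\pi\big(K-K^{(0)}\big)\doteq{\rm FP}\!\int\big(Dw_0'w_1+Dw_2'w_1+U_6w_0'w_0\big)+\int_{r>1}Dw_1'w_1 . \tag{26}$$

In the first two terms the Bessel orders have an odd sum. Near such orders the finite part is analytic in $\mu$ and equals the continuation (10). Together with case (iii), this proves Eq. (12). The van der Waals term in Eq. (5) follows from ${\rm FP}\int_0^\infty y^{-5}\sin y\,dy=\pi/48$.

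The undetermined constant vanishes, because $K-K^{(0)}=O(k)$. The quadratic form is axially symmetric and, on the energy shell, symmetric under $\vec k\leftrightarrow\vec k'$. It has parity $(-1)^{l_0}$ in each momentum. These conditions leave exactly Eq. (6). Since $\epsilon$ is arbitrary, Eq. (5) follows.

The constants in the proof depend only on $\epsilon$, on the bounds for $U$ and in Eq. (2), and on $\|(1+g_0U)^{-1}\|$. The proof is also unchanged if $U$ includes a term $\lambda|v\rangle\langle v|$, with $v$ real, bounded, even, axially symmetric and supported in $r<1$.

### E. Shape resonances

Let $v$ be $\phi_{\rm res}$ restricted to $r<1$, so that $\int v\phi_{\rm res}>0$. Put $\tilde U=U+|v\rangle\langle v|$.

At $\mathcal E_0$ this interaction is nonresonant. Indeed, pairing a decaying even solution $u$ with $\phi_{\rm res}$ gives $\int vu=0$. Then $u$ solves the original equation, is a multiple of $\phi_{\rm res}$, and must vanish. By continuity, Eq. (5) holds for $\tilde U$ uniformly near $\mathcal E_0$.

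For $\tilde U+\lambda|v\rangle\langle v|$, Eq. (3) gives

$$K_\lambda=\tilde K-\frac{\gamma(\vec k')\gamma(\vec k)}{4\pi[1/\lambda+b(k)]},\qquad\gamma=\int v\tilde\psi,\qquad b=\int v\,\tilde Gv . \tag{27}$$

The physical case is $\lambda=-1$. At $\mathcal E_0$ and $k=0$ we have $\phi_{\rm res}=(\int v\phi_{\rm res})\,\tilde Gv$, so $b(0)=1$. Green's identity gives $\gamma(0)\int v\phi_{\rm res}=4\pi$, so $\gamma(0)\neq0$. The values $\lambda=1$ and $2$ are therefore uniformly nonresonant near $\mathcal E_0$, with scattering lengths $a_\lambda$ bounded away from $\tilde a$.

The kernel $K^{(1)}$ is independent of $a$, and $K^{(2)}$ is affine in $a$ because $p_{00}=0$. For $\lambda=1,2$, Eq. (5) thus gives

$$\tilde K-K_\lambda=(a_\lambda-\tilde a)\big[1-k^2\partial_aK^{(2)}\big]+k^2(\tilde C-C_\lambda)+O(k^3).$$

The logarithm cancels in the ratio of these two differences, which by Eq. (27) is $(1+b)/(\frac12+b)$. Hence

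$$b(k)=b(0)+{\rm const}\cdot k^2+O(k^3),\qquad\bar\gamma\equiv\gamma/\gamma(0)=1+O(k^2\Lambda).$$

For $\lambda=-1$ we can now write $K=K_d-a(k)\bar\gamma'\bar\gamma$, where

$$K_d=\tilde K+\tilde a\,\bar\gamma'\bar\gamma=B+kK^{(1)}+O(k^2\Lambda),\qquad a(k)=\tilde a+\frac{\gamma(0)^2}{4\pi[b(k)-1]} .$$

Since $b-1$ is small, $1/a(k)=1/a-r_ek^2/2+O(k^3)$ with $r_e$ bounded. Solving Eq. (4) gives

$$f=(1-ikK_d)^{-1}K_d-\frac{\Gamma'\Gamma}{1/a(k)+ik\langle\bar\gamma\Gamma\rangle},\qquad\Gamma=(1-ikK_d)^{-1}\bar\gamma .$$

At a pole of $K$ this holds by continuity in $\lambda$. The average of $B$ over one direction is $-\frac12dP_2$ of the other. This yields the stated $\Gamma$ and $\langle\bar\gamma\Gamma\rangle=1+O(k^2\Lambda)$, which proves Eq. (14).

## V. CONCLUSION

We have shown that the Yi–You amplitude is the first term of a controlled expansion, and have determined that expansion through $k^3$. Its leading correction is fixed by the dipole length, and two further constants per parity suffice up to an error $O(k^{4-\epsilon})$. We have also obtained the amplitude uniformly through s-wave shape resonances. The results concern elastic two-body scattering on the energy shell. They do not cover inelastic channels or resonances in higher partial waves, and many-body corrections would in addition require off-shell information.

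The new terms are of experimental size. For dysprosium, $d\approx130\,a_0$, and a collision energy of $1\,\mu$K corresponds to $kd\approx1/8$. The linear terms in Eq. (17) then add about 9% to the fermionic cross section, and about 20% to the bosonic one when $a\approx d$. They should be considered when scattering lengths are extracted from thermal collision rates.

## APPENDIX: THE SECOND BORN AMPLITUDE

Set $k=1$ and add the two parities. The term $-aj_{-1}$ in $w_1$ does not contribute to $K^{(1)}$, because $J(2,-1)=0$. Equation (26) gives

$$K^{(1)}=\frac1{4\pi}\,{\rm FP}\!\int e^{-i\vec k'\cdot\vec r}\,D\,g\big(De^{i\vec k\cdot\vec r}\big).$$

The finite part amounts to subtracting $Dg_0D=6d^2P_2^2/r^4$.

We apply Parseval's formula and write the intermediate momentum as $\vec p=\vec k+t\hat v$, with $t$ real. Then $d^3p=\frac12t^2dt\,d\Omega_v$ and $p^2-1=t(t-t_0)$, where $t_0=-2\vec k\cdot\hat v$. This gives

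$$K^{(1)}=\frac{d^2}{\pi^2}\int d\Omega_v\,P_2(\hat v_z)\;{\rm PV}\!\!\int_{-\infty}^\infty dt\left[\frac{tF(t)}{t-t_0}-F(\infty)\right], \tag{A1}$$

with

$$F(t)=\frac32\frac{(q_z+t\hat v_z)^2}{|\vec q+t\hat v|^2}-\frac12 .$$

To justify this step, write $g$ as the real part of the outgoing Green function, give its wave number a small imaginary part, and insert $e^{-\eta t^2}$ in both terms. The regulators can be removed by dominated convergence. In coordinate space the even part of the subtracted integrand is $O(r^{-2})$ at the origin and $O(r^{-4}\ln r)$ at infinity. In momentum space the $t$ integrals are bounded uniformly in $\hat v$, as their partial fractions show.

Write $\vec q=2s\hat q$, $\vec k=s\hat q+c\hat n$ and $\hat v=\hat q\cos A+\hat\omega\sin A$, and put $N=\hat q_z+i\hat\omega_z$. The poles of $F$ are $t_\pm=-2se^{\mp iA}$, and

$$\begin{aligned}\vec q+t_+\hat v&=2is\,e^{-iA}\sin A\,(\hat q+i\hat\omega),\\ t_+-t_-&=4is\sin A,\\ t_+-t_0&=2i\sin A\,(s-ic\cos\varphi).\end{aligned}$$

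The residue of the bracket in Eq. (A1) at $t_+$ is therefore

$$\varrho=-\frac{3s^2e^{-3iA}N^2}{2(s-ic\cos\varphi)} . \tag{A2}$$

The real pole does not contribute to the principal value, so the $t$ integral equals $-2\pi\,{\rm Im}\,\varrho$.

Since $\hat v_z={\rm Re}(e^{-iA}N)$, only the $e^{2iA}$ term of $P_2(\hat v_z)$ survives the next integration:

$$\int_0^\pi e^{-3iA}P_2(\hat v_z)\sin A\,dA=\frac{3\pi}{16i}N^{*2}.$$

We obtain

$$K^{(1)}=-\frac9{16}d^2s^2\int_0^{2\pi}\frac{s\,|N|^4\,d\varphi}{s^2+c^2\cos^2\varphi} . \tag{A3}$$

Finally,

$$|N|^2=\frac{1+x^2}2+\frac{1-x^2}2\cos2(\varphi-\alpha),\qquad\frac s{s^2+c^2\cos^2\varphi}=1+2\sum_{j\ge1}(-\tau)^j\cos2j\varphi .$$

Only $j\le2$ contributes, and the result is Eq. (7).

As a check, the average of Eq. (7) over $\hat z$ is $-\frac{3\pi}{10}d^2(1-\cos\Theta)$. This agrees with the s-wave coefficient and the sum of the three p-wave coefficients in Eq. (15), which were obtained from Eq. (12).
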